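\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\W}{{\mathcal W}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Schemes as a localization of finite spaces]{Schemes as a localization of finite spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A15, 18E35, 06A11}
\keywords{Schematic finite space, scheme, localization}

\begin{abstract}
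Sancho de Salas proved that schematic finite spaces with open restrictions, localized by weak equivalences, form a category equivalent to that of quasi-compact and quasi-separated schemes. We give a short proof, starting from the original cohomological definitions. One computation with a residue field turns these spaces into maps from schemes to finite posets, and their morphisms into commutative squares. One refinement of coverings then computes the localization. The proof needs neither faithfully flat descent, nor fibered products of schematic spaces, nor a calculus of fractions.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the description of schemes by finite diagrams of rings. To see where such diagrams come from, take a continuous map $\pi\colon S\to X$ from a scheme to a finite poset, and suppose that the smallest open neighbourhood of each $p\in X$ has affine preimage. We call $\pi$ a \emph{model}. The sheaf $\pi_*\OO_S$ amounts to finitely many rings $\OO_p$ and homomorphisms between them, and $S$ is recovered as the colimit $\Spec X$ of the schemes $\Spec\OO_p$.

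In \cite{S}, Sancho de Salas used cohomological conditions, which make no mention of $S$, to define a category $\C$ of ringed finite spaces (the \emph{schematic spaces with open restrictions}) and a class $\W$ of morphisms (the \emph{weak equivalences}). His main result is the following.

\medskip
{\bf Theorem.} {\sl The functor $\Spec$ induces an equivalence between $\C[\W^{-1}]$ and the category of quasi-compact and quasi-separated schemes.}
\medskip

The proof in \cite{S}, which grew out of an embedding theorem in \cite{S0}, rests on a cohomological theory of projections, graphs and affine finite spaces. It then uses faithfully flat descent to show that $\Spec$ inverts $\W$, an inductive theorem on fibered products to compose fractions, and spectra of distributive lattices to prove faithfulness. Later, F.~and P.~Sancho de Salas characterized schematic spaces by conditions of faithful flatness, rebuilt the theory on that basis, and computed the morphisms in the localized category of all schematic spaces \cite{SS1,SS2}.

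The work closest to ours is \cite[\S 2]{SG}. There S\'anchez Gonz\'alez constructs a \emph{centre map} $\Spec X\to X$. He observes that the schematic morphisms are those commuting with centre maps, and that the weak equivalences are those inverted by $\Spec$. His starting point is the characterization by faithful flatness, and he relies on the descent theorem of \cite{S}. All these papers also treat spaces whose restrictions are not open, which lie outside the Theorem. A different presentation of schemes, by ringed preorders with another notion of morphism, appears in \cite{I}.

Our simplification has two sources. First, we obtain the centre map and its functoriality together, straight from the cohomological definition (Lemma \ref{key}). Every question about finite spaces that we need to answer then becomes a textbook question about schemes. Second, we compute the localization by mapping a single model to all the vertices of a zigzag, so that fractions never have to be composed.

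Section \ref{prelim} contains the definitions. In Section \ref{models} we check that models give objects of $\C$ and identify the weak equivalences between them. Section \ref{centres} shows that every $T_0$ object of $\C$, and every morphism between such objects, comes from models. The Theorem is proved in Section \ref{localization}. No result of the papers above is assumed; arguments that we borrow are written out and credited where they occur.

\section{Preliminaries}\label{prelim}

\subsection{Ringed finite spaces}

For a point $p$ of a finite topological space $X$, let $U_p$ be its smallest open neighbourhood, and write $p\leq q$ when $q\in U_p$. The continuous maps between finite spaces are the monotone ones, and the $T_0$ spaces are the posets. A sheaf $F$ is the same thing as the diagram of its stalks $F_p=F(U_p)$ and restrictions $F_p\to F_q$. Since taking stalks is exact, $H^i(U_p,F)=0$ for $i>0$.

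Let $\OO$ be a sheaf of commutative rings on $X$. An $\OO$-module $\Nc$ is \emph{quasi-coherent} if it has a presentation by free modules near each point, that is, on each $U_p$. Morphisms of free modules on $U_p$ correspond to morphisms of free $\OO_p$-modules. So quasi-coherence means that each $\Nc|_{U_p}$ is the pull-back of $\Nc_p$ along $U_p\to(*,\OO_p)$, or in other words that
\begin{equation}\label{qc}
\Nc_p\otimes_{\OO_p}\OO_q\to\Nc_q\quad\text{is bijective for all }p\leq q.
\end{equation}

\subsection{Schematic spaces and weak equivalences}

The following definitions are those of \cite{S}.

\begin{defn}\label{defs}
Let $f\colon X\to Y$ be a morphism of ringed finite spaces, and put $U_{xy}=U_x\cap f^{-1}(U_y)$.
\begin{enumerate}
\item $X$ has \emph{open restrictions} if $\Spec\OO_q\to\Spec\OO_p$ is an open immersion for all $p\leq q$. In particular, $\OO_p\to\OO_q$ is then flat.
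\item $f$ is \emph{schematic} if all the sheaves $R^i\Gamma_*\OO_X$ are quasi-coherent, where $\Gamma\colon X\to X\times Y$ is the graph and $X\times Y$ has stalks $\OO_x\otimes\OO_y$. By \eqref{qc}, this says that the natural maps
\begin{align}
H^i(U_{xy},\OO_X)\otimes_{\OO_x}\OO_{x'}&\to H^i(U_{x'y},\OO_X),\label{sch1}\\
H^i(U_{xy},\OO_X)\otimes_{\OO_y}\OO_{y'}&\to H^i(U_{xy'},\OO_X)\label{sch2}
\end{align}
are bijective for all $i\geq0$, $x\leq x'$ and $y\leq y'$. The space $X$ is \emph{schematic} if $\Id_X$ is.
\item $X$ is \emph{affine} if $H^i(X,\OO_X)=0$ for $i>0$ and the global sections functor is an equivalence from quasi-coherent modules to $\OO_X(X)$-modules.
\item $f$ is a \emph{weak equivalence} if it is schematic, every $f^{-1}(U_y)$ is affine, and $\OO_Y\to f_*\OO_X$ is an isomorphism.
\item $\Spec X$ is the colimit, in ringed spaces, of the schemes $\Spec\OO_p$, $p\in X$. It is functorial in $X$.
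\end{enumerate}
\end{defn}

The objects of $\C$ are the schematic spaces with open restrictions, its morphisms are the schematic ones, and $\W$ is its class of weak equivalences. We write $\C_0$ for the full subcategory of $T_0$ spaces. That these morphisms are closed under composition, and that $\Spec$ sends $\C$ to schemes, will come out of the proof. The localization $\C[\W^{-1}]$ is the universal category in which $\W$ becomes invertible. Its morphisms are represented by zigzags whose backward arrows lie in $\W$ \cite[I.1]{GZ}.

\subsection{Generalities on schemes}

We abbreviate ``quasi-compact and quasi-separated'' to \emph{qcqs}. Besides the gluing of schemes along open subsets, we use the following standard facts \cite[Tags 01IB, 01XB, 01KP, 02KH, 03GI]{St}.
\begin{enumerate}
\item[(A)] On $\Spec A$, quasi-coherent modules are equivalent to $A$-modules and have no higher cohomology, and the intersection of two affine open subsets is affine.
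\item[(B)] If $V$ is a qcqs scheme over $A$ and $A\to A'$ is flat, then $H^i(V,\OO)\otimes_AA'=H^i(V\times_{\Spec A}\Spec A',\OO)$ for all $i$.
\item[(C)] A morphism between qcqs schemes is quasi-compact.
\end{enumerate}

\section{Models of schemes}\label{models}

\begin{defn}
A \emph{model} is a continuous map $\pi\colon S\to X$, not necessarily surjective, from a scheme to a finite poset, such that every $S_p:=\pi^{-1}(U_p)$ is affine. A \emph{morphism of models} is a commutative square
\[
\xymatrix{S\ar[r]^h\ar[d]_\pi & T\ar[d]^\rho\\ X\ar[r]^f & Y}
\]
in which $h$ is a morphism of schemes and $f$ is continuous.
\end{defn}

Given a model, we endow $X$ with the sheaf $\OO_X=\pi_*\OO_S$. Then $S_p=\Spec\OO_p$, and $X$ has open restrictions. The $S_p$ cover $S$, and $S_p\cap S_q=\bigcup_{t\geq p,q}S_t$. Hence $S$ is qcqs and, since morphisms of ringed spaces glue, $S=\Spec X$. For any open $U\subseteq X$ the map $\pi^{-1}(U)\to U$ is again a model, so
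\begin{equation}\label{spec}
\pi^{-1}(U)=\bigcup_{t\in U}S_t=\Spec U .
\end{equation}
In a morphism of models, $h$ maps $S_x$ into $T_{f(x)}$. This makes $f$ a morphism of ringed spaces with $\Spec f=h$.

The next proposition is known for the models attached to coverings \cite{SH,S,SS1}. The proof of its last part is Serre's argument for his criterion of affineness.

\begin{prop}\label{compare}
Let $\pi\colon S\to X$ be a model.
\begin{enumerate}
\item $H^i(U,\OO_X)=H^i(\pi^{-1}(U),\OO_S)$, naturally in the open subset $U\subseteq X$.
\item $\pi_*$ and $\pi^*$ are inverse equivalences on quasi-coherent modules.
\item $X$ is affine if and only if $S$ is an affine scheme.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $i>0$ we have $(R^i\pi_*\OO_S)_p=H^i(S_p,\OO_S)=0$. Now apply the Leray spectral sequence.

(2) If $\M$ is quasi-coherent on $S$, then $\pi_*\M$ satisfies \eqref{qc} because the $S_p$ are affine. If $\Nc$ is quasi-coherent on $X$, then $(\pi^*\Nc)|_{S_p}$ is the pull-back of $\Nc_p$ along $S_p\to(*,\OO_p)$, which is $\widetilde{\Nc_p}$. So the unit and the counit are given locally by the isomorphisms $\Nc_p\to\Gamma(S_p,\widetilde{\Nc_p})$ and $\widetilde{\M(S_p)}\to\M|_{S_p}$.

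(3) If $S$ is affine, then so is $X$, by (1), (2) and (A). Conversely, let $X$ be affine and $A=\OO_S(S)$. By (2), $\Gamma(S,-)$ is an equivalence from quasi-coherent modules to $A$-modules. Hence it preserves epimorphisms, and every quasi-coherent module is a quotient of a free one. Given $s\in S_p$, the ideal of the reduced closed subscheme $S\setminus S_p$ therefore has a global section $a$ not vanishing at $s$. The non-vanishing locus $D(a)\subseteq S$ is a principal open subset of $S_p$, so it is affine. Cover $S$ by finitely many such $D(a_j)$. Then $(a_j)\colon\OO_S^n\to\OO_S$ is an epimorphism, so the $a_j$ generate the unit ideal of $A$. By (B), $\OO_S(D(a_j))=A_{a_j}$. Thus $S\to\Spec A$ is an isomorphism over each member of the covering $\{\Spec A_{a_j}\}$.
\end{proof}

\begin{prop}\label{squares}
Let $(h,f)$ be a morphism of models. Then $f$ is schematic, and it is a weak equivalence if and only if $h$ is an isomorphism.
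\end{prop}

\begin{proof}
The qcqs scheme $V_{xy}=\pi^{-1}(U_{xy})=S_x\cap h^{-1}(T_y)$ maps to $S_x$ and to $T_y$. Its base changes to $S_{x'}$ and to $T_{y'}$ are $V_{x'y}$ and $V_{xy'}$. By Proposition \ref{compare}(1) and (B), the maps \eqref{sch1} and \eqref{sch2} are bijective.

Now apply Proposition \ref{compare}(3) to the models $h^{-1}(T_y)\to f^{-1}(U_y)$. It shows that $f$ is a weak equivalence if and only if, for all $y$, the scheme $h^{-1}(T_y)$ is affine and $\OO_T(T_y)\to\OO_S(h^{-1}(T_y))$ is bijective. This says that $h$ is an isomorphism over every $T_y$.
\end{proof}

Taking $(h,f)$ to be the identity, we see that every model gives an object of $\C_0$.

\section{From schematic spaces to models}\label{centres}

We begin with a standard argument on bounded complexes of flat modules; compare \cite[\S 3.1]{S}.

\begin{lem}\label{flat}
Let $F$ be a sheaf of $A$-modules on a finite poset $U$, with flat stalks and with $H^i(U,F)=0$ for $i>0$. If $k$ is an $A$-module such that $F_t\otimes_Ak=0$ for all $t\in U$, then $F(U)\otimes_Ak=0$.
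\end{lem}

\begin{proof}
Godement's resolution \cite[II.4.3]{G} embeds $F$ in the flasque sheaf $V\mapsto\prod_{t\in V}F_t$ and repeats this with the cokernel. The first cokernel has stalk $\prod_{t>p}F_t$ at $p$, so the $n$-th has stalk $\prod_{p<t_1<\dots<t_n}F_{t_n}$, which is zero for large $n$. As $F$ is acyclic, we get an exact sequence
\[
0\to F(U)\to C^0\to\dots\to C^d\to0
\]
in which each $C^n$ is a finite product of stalks of $F$. The class of flat modules $M$ with $M\otimes_Ak=0$ contains the $C^n$, and it is closed under kernels of surjections by the exact sequence of $\operatorname{Tor}$. Working from right to left, we find that it contains $F(U)$.
\end{proof}

For spaces $X$ and $Y$ with open restrictions, write $S_x=\Spec\OO_x$ and $T_y=\Spec\OO_y$. When $x\leq x'$ we regard $S_{x'}$ as an open subscheme of $S_x$, and likewise for $Y$.

\begin{lem}\label{key}
Let $f\colon X\to Y$ be a morphism in $\C_0$, and let $s\in S_x$ lie in no $S_t$ with $t>x$. Let $y\leq f(x)$, and let $\bar s$ be the image of $s$ under $S_x\to T_{f(x)}\subseteq T_y$. Then, for every $y'\geq y$,
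\[
\bar s\in T_{y'}\iff y'\leq f(x).
\]
\end{lem}

\begin{proof}
The implication $\Leftarrow$ is clear. Suppose that $y'\not\leq f(x)$, and put $U=U_{xy'}$. Then every $t\in U$ satisfies $t>x$, so $\OO_t\otimes_{\OO_x}k(s)=0$, where $k(s)$ is the residue field. Since $U_{xy}=U_x$, the bijections \eqref{sch2} give
\[
\OO_X(U)=\OO_x\otimes_{\OO_y}\OO_{y'},\qquad H^i(U,\OO_X)=0\quad(i>0).
\]
Lemma \ref{flat}, with $A=\OO_x$, now yields $k(s)\otimes_{\OO_y}\OO_{y'}=0$. That is, $\bar s\notin T_{y'}$.
\end{proof}

\begin{thm}\label{dictionary}
Every object of $\C_0$ comes from a model, and every schematic morphism between the ringed spaces of two models comes from a unique morphism of models. Thus $\C_0$ is a category, equivalent to the category of models.
\end{thm}

\begin{proof}
Let $X$ be in $\C_0$. Given $s\in S_p$, choose $x\geq p$ maximal such that $s\in S_x$. Lemma \ref{key}, with $f=\Id_X$ and $y=p$, says that
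\[
s\in S_q\iff q\leq x\qquad\text{for all }q\geq p.
\]
So $x$ is unique; call it $\pi_p(s)$. (This is the centre of $s$ in the sense of \cite{SG}.) The equivalence shows that $\pi_p^{-1}(U_q)=S_q$ and $\pi_p|_{S_q}=\pi_q$ for $q\geq p$. Hence $\pi_p\colon S_p\to U_p$ is a model, and its ringed space is $U_p$.

We glue these models. By \eqref{spec}, the open subschemes of $S_p$ and of $S_q$ lying over $U_p\cap U_q$ are both $\Spec(U_p\cap U_q)$. They are covered by the $S_t$ with $t\geq p,q$, and their identification is the identity on each $S_t$. It therefore commutes with $\pi_p$ and $\pi_q$, and the cocycle condition holds over $U_p\cap U_q\cap U_r$. We obtain a scheme $S$ covered by the $S_p$, and a continuous map $\pi\colon S\to X$ with $S_p\cap\pi^{-1}(U_q)=S_p\cap S_q$ for all $p,q$. So $\pi^{-1}(U_q)=S_q$, and $\pi$ is a model whose ringed space is $X$.

Now let $\pi\colon S\to X$ and $\rho\colon T\to Y$ be models, and let $f\colon X\to Y$ be schematic. The only possible choice of $h$ is $\Spec f$. It restricts to the morphisms of affine schemes $S_x\to T_{f(x)}$, so it is a morphism of schemes. Take $s\in S$, and put $x=\pi(s)$ and $y'=\rho(h(s))$. Since $h(s)\in T_{f(x)}$, we have $y'\geq f(x)$. Since $h(s)\in T_{y'}$ and $s$ lies in no $S_t$ with $t>x$, Lemma \ref{key} with $y=f(x)$ gives $y'\leq f(x)$. Hence $\rho h=f\pi$.
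\end{proof}

\section{The localized category}\label{localization}

From now on we identify $\C_0$ with the category of models. Then $\Spec$ is the functor that forgets the poset and, by Proposition \ref{squares}, the weak equivalences are exactly the morphisms that it inverts.

\subsection{Common refinements}

The model constructed below is the finite space of a locally affine covering, as in \cite{SH,S}.

\begin{lem}\label{refine}
Let $S$ be a qcqs scheme, and let $h_i\colon S\to\Spec X_i$ be finitely many morphisms of schemes, with $X_i$ in $\C_0$. There is a model $\pi\colon S\to Z$ such that, for each $i$, exactly one morphism $g_i\colon Z\to X_i$ of $\C_0$ satisfies $\Spec g_i=h_i$.
\end{lem}

\begin{proof}
Let $\phi_i$ be the composite $S\to\Spec X_i\to X_i$. The finitely many open sets $\phi_i^{-1}(U_x)$ are quasi-compact by (C). Choose a finite affine open covering $\Ac$ of $S$ such that each of them is a union of members of $\Ac$. For each non-empty subfamily of $\Ac$, choose a finite affine open covering of its intersection. Let $\Bc$ consist of $\Ac$ and all the sets so chosen, and let $B^s$ be the intersection of the members of $\Bc$ containing $s\in S$.

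We claim that $B^s$ is affine. By construction, some $B_0\in\Bc$ contains $s$ and lies in every member of $\Ac$ containing $s$. Any $B\in\Bc$ containing $s$ lies in a member of $\Ac$, which then contains $B_0$ too. So $B\cap B_0$ is affine by (A). Thus $B^s$ is a finite intersection of affine open subsets of $B_0$, and the claim follows.

Let $Z$ be the finite set $\{B^s:s\in S\}$, ordered by reverse inclusion, and put $\pi(s)=B^s$. Then $\pi(s)\leq\pi(s')$ if and only if $s'\in B^s$. Hence $\pi^{-1}(U_{\pi(s)})=B^s$, and $\pi$ is a surjective model. By the choice of $\Ac$ we have $B^s\subseteq\phi_i^{-1}(U_{\phi_i(s)})$, so $\pi(s)\leq\pi(s')$ implies $\phi_i(s)\leq\phi_i(s')$. As $\pi$ is surjective and $X_i$ is a poset, there is exactly one monotone map $g_i$ with $g_i\pi=\phi_i$.
\end{proof}

\subsection{The equivalence with schemes}

\begin{thm}\label{main}
The functor $\Spec$ sends $\C$ to the category of qcqs schemes and inverts $\W$. The induced functor on $\C[\W^{-1}]$ is fully faithful and essentially surjective.
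\end{thm}

\begin{proof}
We first prove this for $\C_0$, where the first assertion is already known.

\emph{Essential surjectivity.} Apply Lemma \ref{refine} to the empty family.

\emph{Fullness.} Given $h\colon\Spec X\to\Spec Y$, apply Lemma \ref{refine} to $\Id_{\Spec X}$ and $h$. We get $w\colon Z\to X$ and $g\colon Z\to Y$ with $\Spec w=\Id$ and $\Spec g=h$. Then $w\in\W$, and $gw^{-1}$ is sent to $h$.

\emph{Faithfulness.} Let $\alpha,\beta\colon X\to Y$ be zigzags with the same image $h$. For each vertex $X_i$ of either zigzag, let $h_i\colon\Spec X\to\Spec X_i$ be the image of the part of that zigzag leading from $X$ to $X_i$. Apply Lemma \ref{refine} to all the $h_i$ at once. Every arrow $u\colon X_i\to X_j$ of either zigzag satisfies $(\Spec u)h_i=h_j$, so $ug_i=g_j$ by uniqueness. Let $w\colon Z\to X$ and $g\colon Z\to Y$ be the unique morphisms over $\Id$ and $h$. Following each zigzag from its start to its end, we find $\alpha w=g=\beta w$ in $\C_0[\W^{-1}]$. Since $w\in\W$, we conclude that $\alpha=\beta$.

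\emph{Passage from $\C_0$ to $\C$.} For a ringed finite space $X$, let $\kappa_X\colon X\to\bar X$ be the $T_0$ quotient, which identifies $p$ and $q$ when $U_p=U_q$, and endow $\bar X$ with $\kappa_{X*}\OO_X$. This construction is functorial. The map $\kappa_X$ identifies the open sets, the sets $U_p$, the sheaves and the cohomology of the two spaces. So each property in Definition \ref{defs} holds for $X$ or $f$ if and only if it holds for $\bar X$ or $\bar f$. Also, $\Spec\kappa_X$ is an isomorphism, because the colimit over $X$ merely repeats terms of the colimit over $\bar X$. Hence $\C$ is a category and the first assertion holds for it. For $X$ in $\C$ we have $\kappa_X\in\W$, since $\overline{\kappa_X}$ is the identity. Thus $\kappa$ becomes a natural isomorphism after localization, and $X\mapsto\bar X$ induces a quasi-inverse of $\C_0[\W^{-1}]\to\C[\W^{-1}]$.
\end{proof}

\begin{rem}
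In \cite{S} the morphisms of the localization are described as fractions $gw^{-1}$ modulo common refinement. For $T_0$ spaces, to which the proof there reduces, we recover this description. By the proof above, every morphism is a fraction. If $gw^{-1}$ and $g'w'^{-1}$ have the same image $h$, apply Lemma \ref{refine} to $(\Spec w)^{-1}$, $(\Spec w')^{-1}$, $\Id$ and $h$. It gives weak equivalences $\xi,\xi'$ with $w\xi=w'\xi'$ and $g\xi=g'\xi'$.

For other spaces these two equalities must be read in the $T_0$ quotients. Indeed, let $Y$ be the indiscrete space with two points, ringed by a field $k$. The two inclusions $(*,k)\to Y$ become equal in $\C[\W^{-1}]$. However, no weak equivalence $Z\to(*,k)$ equalizes them, because such a $Z$ is not empty.
\end{rem}

\end{document}
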